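\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Analyticity and Quasi-Analyticity of the Stationary Density\\ of Fractional Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study how the stationary density of an SDE with additive fractional noise depends on the drift and on the Hurst parameter $H$. For Lipschitz drifts contracting off the diagonal, the density is a real-analytic function of the drift if $H\ge\frac12$. This yields a convergent formula for it in terms of Gaussian expectations. For $H<\frac12$ the dependence is Gevrey of order $\frac32-H$, but analyticity fails: the response series diverges for a generic smooth perturbation of the linear drift. For bounded Gevrey-type perturbations of the linear drift, of any size, the density is smooth in $H\in(0,1)$. On $[\frac12,1)$ it belongs to Denjoy's quasi-analytic class $m!(\log m)^m$, and this class is optimal. Thus the expansion around Brownian motion can diverge, and yet it determines the stationary density for every $H>\frac12$.
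\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This article concerns the stationary law of
\begin{equation}\label{sde}
 dY_t=b(Y_t)\,dt+\sigma\,dB_t,
\end{equation}
where $\sigma$ is an invertible $n\times n$ matrix and $B$ is an $n$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$. Let $\Lip$ be the Banach space of Lipschitz vector fields on $\R^n$, where $\|b\|$ is $|b(0)|$ plus the Lipschitz constant. Let $\D$ consist of those $b\in\Lip$ for which there are $K,\kappa>0$ with
\begin{equation}\label{diss}
 (b(y)-b(z))\cdot(y-z)\le K|y-z|-\kappa|y-z|^2\qquad\forall\,y,z\in\R^n.
\end{equation}
For Lipschitz fields this is equivalent to the usual \emph{off-diagonal contraction}, which has $K$ in place of $K|y-z|$. The set $\D$ is open and convex in $\Lip$.

Hairer \cite{Hai05} proved that, for $b\in\D$, equation \eqref{sde} has a unique physical stationary solution, and that the law of $Y_T$ converges in total variation to its marginal from any deterministic initial point. Li, Panloup, and Sieber \cite{LPS23} showed that this marginal has a density with two-sided Gaussian bounds. We denote the density by $p^b_H$.

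If $H=\frac12$, then $p_H^b$ solves the Fokker--Planck equation. For other $H$, exact formulas are known only for linear drifts; see \cite{GCM21,MS24} for numerical and asymptotic studies. The natural substitute is to expand around one of the two solvable cases, which raises two questions.

\begin{enumerate}[label=($\mathrm Q_\arabic*$)]
\item How regular is $b\mapsto p_H^b$? Does its Taylor series, the nonlinear response series, converge?
\item How regular is $H\mapsto p_H^b$? Does the expansion in powers of $H-\frac12$ converge? If not, does it still determine the density?
\end{enumerate}

\noindent The following is known.

\begin{enumerate}[label=($\mathrm Q_\arabic*$)]
\item For diffusions, one can use the generator and its spectral gap \cite{PV03,HM10}. For fractional noise, the question motivated \cite{LPS23}, because the averaging principle of \cite{LS22} needs smooth averaged coefficients. Theorem 1.5 of \cite{LPS23} (arXiv numbering) asserts $C^k$ dependence on a parameter. We know of no result on the convergence of the response series.
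\item Lipschitz continuity in $H$ is known at finite times \cite{RT16}, and for stationary expectations when the drift contracts everywhere \cite{HR22,KNP25}. The fBm itself is smooth in $H$ at each fixed time \cite{KN19}. Expansions in $H-\frac12$ are a standard formal tool in physics \cite{WMR11}. We know of no higher-order result for nonlinear stationary laws.
\end{enumerate}

\subsection{Main Results}

\paragraph{Dependence on the drift.} Our first two theorems show that the density is an analytic function of the drift precisely when $H\ge\frac12$. We write $\hat p(\xi)=\int e^{i\xi\cdot y}p(y)\,dy$.

\begin{theorem}\label{thm:drift}
Let $H\in(0,1)$. The map $\D\ni b\mapsto p_H^b\in L^1(\R^n)$ is $C^\infty$. Every element of $\D$ has a neighborhood on which
\[
 \|D_b^mp_H^b\|\le C^{m+1}(m!)^{1\vee(\frac32-H)}\qquad\forall\,m\ge0.
\]
In particular, the map is real-analytic if $H\ge\frac12$.
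\end{theorem}

\begin{theorem}\label{thm:div}
Let $H<\frac12$, $n=1$, and $\sigma=1$. For $g\in C_b^\infty(\R)$ put $b_\lambda(y)=-y+\lambda g(y)$. For all $g$ in a dense $G_\delta$ subset of $C_b^\infty(\R)$ and all $s<1+\frac12H(1-2H)$,
\[
 \limsup_{m\to\infty}\Big((m!)^{-s}\,\big|\partial_\lambda^m\hat p_H^{\,b_\lambda}(1)\big|_{\lambda=0}\Big)^{1/m}=\infty .
\]
In particular, the response series has radius of convergence zero.
\end{theorem}

The divergence is not caused by metastability, since $b_\lambda$ contracts everywhere for small $\lambda$. The threshold reflects the low frequencies of the noise. Imitating a constant force for a time $T$ costs Cameron--Martin energy of order $T^{2-2H}$, and exponential loss of memory can pay for this only if $H\ge\frac12$.

\begin{corollary}\label{cor:param}
Let $b_\lambda\in\D$ for $\lambda$ in an open subset of $\R^d$.
\begin{enumerate}[label=(\roman*)]
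\item If $\lambda\mapsto b_\lambda\in\Lip$ is $C^r$, then so is $\lambda\mapsto p_H^{b_\lambda}\in L^1$.
\item If $(\lambda,h)\mapsto b_\lambda(\cdot+h)\in\Lip$ is $C^\infty$, then so is $(\lambda,y)\mapsto p_H^{b_\lambda}(y)$. For $H\ge\frac12$ the same holds with ``real-analytic'' in place of ``$C^\infty$''.
\end{enumerate}
\end{corollary}

\begin{remark}
The arXiv version of \cite{LPS23} writes the stationary density as the integral of a conditional density against the invariant measure of an extended Markov process, and differentiates the integrand. That measure also depends on the parameter, which is not discussed there. We do not use their Theorem 1.5. From \cite{LPS23} we take only the existence of the density.
\end{remark}

Analyticity gives a formula for the density without any smallness assumption. Below, $X$ is the fractional Ornstein--Uhlenbeck process. The Wiener process $W$, the constant $\varrho_H$, and the fractional integral $I^\alpha$ are recalled in \S\ref{sec:not}.

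\begin{corollary}\label{cor:formula}
Let $H\ge\frac12$ and $b\in\D$. Put $v=(\varrho_H\sigma)^{-1}I^{\frac12-H}[b(X)+X]$. For each $m\ge0$ there is $P_m\in L^1$ such that, for bounded Borel $f$,
\[
 \int fP_m\,dy=\lim_{T\to\infty}\E\Big[f(X_T)\int_{0<t_1<\dots<t_m<T}(v_{t_1}\cdot dW_{t_1})\cdots(v_{t_m}\cdot dW_{t_m})\Big],
\]
and
\[
 p_H^b=\lim_{\delta\downarrow0}\ \sum_{m\ge0}\frac{P_m}{\Gamma(1+\delta m)}\qquad\text{in }L^1 .
\]
\end{corollary}

\paragraph{Dependence on the Hurst parameter.} Let $\G\subset\D$ be the set of real vector fields
\begin{equation}\label{G}
 b(y)=-y+g(y),\qquad g(y)=\int e^{ik\cdot y}\mu(dk),\qquad\int e^{|k|^\vartheta}|\mu|(dk)<\infty,
\end{equation}
where $\mu$ is a $\C^n$-valued measure and $\vartheta\in(0,1]$. For example, $g$ can be any trigonometric polynomial or any compactly supported Gevrey field. Potentials with any number of wells, of any depth, are therefore covered.

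\begin{theorem}\label{thm:hurst}
Let $b\in\G$. The map $(0,1)\ni H\mapsto\hat p_H^b\in L^1\cap L^\infty$ is $C^\infty$. For every $H_1<1$ there is a constant $C$ such that
\begin{equation}\label{denjoy}
 \sup_{\frac12\le H\le H_1}\Big(\|\partial_H^mp_H^b\|_\infty+\|\partial_H^m\hat p_H^b\|_\infty\Big)\le C^{m+1}\,m!\,\big(\log(m+2)\big)^m\qquad\forall\,m\ge0 .
\end{equation}
\end{theorem}

Denjoy's theorem \cite{Den21} says that a function obeying such bounds on an interval vanishes identically if all its derivatives vanish at one point. In this sense the Taylor series at $H=\frac12$ determines $p_H^b$ for every $H>\frac12$. The logarithm in \eqref{denjoy} cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $n=1$ and $\sigma=1$. Put $b_\alpha(y)=-y+\alpha_1\cos y+\alpha_2\sin y$ and $f(H,\alpha)=\hat p_H^{\,b_\alpha}(1)$. For Lebesgue-a.e.\ $\alpha\in\R^2$ and every non-degenerate compact interval $J\subset[\frac12,1)$,
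\begin{equation}\label{sharp}
 \limsup_{m\to\infty}\frac1{\log m}\Big(\frac1{m!}\sup_{H\in J}|\partial_H^mf(H,\alpha)|\Big)^{1/m}>0 .
\end{equation}
For these $\alpha$, the Taylor series of $f(\cdot,\alpha)$ has radius of convergence zero at every point of $[\frac12,1)$.
\end{theorem}

\paragraph{Application: identifiability.} The estimators of \cite{PTV20} assume that the stationary law determines the drift. Quasi-analyticity transfers this property from the Brownian case, without any convexity.

\begin{corollary}\label{cor:ident}
Let $\sigma=\mathrm{id}$ and let $b_1\ne b_2$ be gradient fields in $\G$. Then the set of $H\in[\frac12,1)$ with $p_H^{b_1}=p_H^{b_2}$ has no accumulation point in $[\frac12,1)$.
\end{corollary}

\begin{remark}
Two points remain open. For $H<\frac12$, the optimal Gevrey order in the drift lies between the values in Theorems \ref{thm:drift} and \ref{thm:div}, and we do not identify it. We also do not know whether quasi-analyticity in $H$ extends below $\frac12$.
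\end{remark}

\paragraph{Organization of the article.} The positive results compare two estimates at time $T$. For real parameters, the law is within $Ce^{-cT}$ of equilibrium (\S\ref{sec:prelim}). For complex parameters, we bound its growth in $T$, using the Girsanov theorem for the drift (\S\ref{sec:gir}) and a Fourier expansion for $H$ (\S\ref{sec:fourier}). The two-constants theorem interpolates between these estimates, as in the theory of separately analytic functions \cite{Sic69}. Both negative results come from one family of coefficients of the Fourier expansion in which no cancellation occurs (\S\ref{sec:coef}). The proofs are completed in \S\ref{sec:proofs}.

\subsection{Notation}\label{sec:not}

The product $u\cdot v$ is bilinear on $\C^n$. We write $\cH^s$ and $\dot\cH^s$ for the inhomogeneous and homogeneous $L^2$-Sobolev spaces on $\R$. We fix $\psi\in C_c^\infty((0,1))$ with $0\le\psi\le1$ and $\bar\psi=\int\psi>0$. The norm $\|\cdot\|_\TV$ of a complex measure is the mass of its variation, so it extends the $L^1$ norm. Unless stated otherwise, $Y$ solves \eqref{sde} with $Y_0=0$, and $p^b_{H,T}$ is the law of $Y_T$. Constants are called \emph{uniform in $b$} if they depend on $b$ only through $K$, $\kappa$, and an upper bound $\Lambda$ for $\|b\|$. Such constants can be kept fixed on a neighborhood of any $b\in\D$.

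The fBm is two-sided. For deterministic $\phi$,
\[
 \Var\int\phi\cdot dB=Q_H(\phi):=c_H\int_\R|\omega|^{1-2H}|\hat\phi(\omega)|^2d\omega,\qquad c_H=\frac{\Gamma(2H+1)\sin\pi H}{2\pi}.
\]
Let $I^\alpha$ be the Riemann--Liouville integral based at $0$, which is a fractional derivative for $\alpha<0$. In the representation of \cite{MvN68} by a two-sided Wiener process $W$, adding $\int_0^\cdot v$ to $W$ on $\R_+$ adds $\varrho_HI^{H+\frac12}v$ to $B$, where $\varrho_H=\sqrt{2\pi c_H}$. Finally, set
\[
 Z_t=\sigma\int_{-\infty}^te^{s-t}dB_s,\qquad X_t=Z_t-e^{-t}Z_0\quad(t\ge0).
\]
The process $Z$ has spectral density $c_H|\omega|^{1-2H}(1+\omega^2)^{-1}\sigma\sigma^\top$. The increments of both $Z$ and $X$ between times $s$ and $t$ have second moment at most $C(1\wedge|t-s|)^{2H}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison with the Linear Equation}

\begin{lemma}\label{lem:stab}
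Let $w,w'$ be continuous paths starting at $0$. Suppose that $y=\int_0^\cdot b(y)+w$, $y'=\int_0^\cdot b(y')+w'$, and $x=-\int_0^\cdot x+w-w'$. Then, uniformly in $b$,
\[
 |y_t-y_t'-x_t|\le C\int_0^te^{-\kappa(t-s)}(1+|x_s|)\,ds .
\]
Consequently, $\|y-y'\|_{L^2(0,T)}\le C(\sqrt T+\|x\|_{L^2(0,T)})$.
\end{lemma}

\begin{proof}
The function $e=y-y'-x$ satisfies
\[
 \dot e=[b(y'+x+e)-b(y'+x)]+[b(y'+x)-b(y')]+x.
\]
By \eqref{diss}, $\frac d{dt}|e|\le K-\kappa|e|+(\Lambda+1)|x|$. Apply Gr\"onwall's lemma and then Young's convolution inequality.
\end{proof}

Taking $w=\sigma B$ and $w'_t=-b(0)t$, for which $y'=0$, we obtain
\begin{equation}\label{moment}
 \sup_{t\ge0}\E|Y_t|\le C,\qquad\|Y\|_{L^2(0,T)}\le C\big(\sqrt T+\|X\|_{L^2(0,T)}\big).
\end{equation}

\subsection{Exponential Loss of Memory}

The rate in \cite{Hai05} is polynomial, and the faster rates of \cite{PR20,LS22} need convexity or near-convexity. We need an exponential rate on all of $\D$, so we include a proof. Conditioning on part of the noise produces a Markov chain in a random environment (compare \cite{GR20}). We treat this chain by the argument of \cite{HM11}.

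\begin{proposition}\label{prop:mix}
We have $\|p^b_{H,T}-p_H^b\|_\TV\le Ce^{-cT}$, uniformly in $b\in\D$ and locally uniformly in $H\in(0,1)$.
\end{proposition}

\begin{proof}
Fix $\tau>0$ so small that $L=e^{\Lambda\tau}-1$ satisfies $\Lambda L\le\kappa\bar\psi/2$. Put $\psi_j(t)=\psi(t/\tau-j)$ for $j\in\mathbb Z$.

\emph{Step 1: splitting the noise.} The $2\pi/\tau$-periodization of $|\omega|^{1+2H}|\hat\psi_0(\omega)|^2$ is bounded. By Plancherel and Cauchy--Schwarz,
\[
 \Big|\sum_ja_j\int\phi\,\dot\psi_j\Big|\le CQ_H(\phi)^{1/2}\|a\|_{\ell^2}
\]
for every scalar step function $\phi$. Hence $\varepsilon^2\sum_j(\int\phi\,\dot\psi_j)^2\le Q_H(\phi)$ for some $\varepsilon>0$. We may therefore realize the fBm as
\[
 B=R+\varepsilon\sum_jN_j\psi_j,
\]
where the $N_j$ are i.i.d.\ standard normal vectors and $R$ is an independent continuous Gaussian process.

\emph{Step 2: one block.} Fix a continuous path $r$ with $r_0=0$. For $x,u\in\R^n$, let $y^u$ solve $y^u=x+\int_0^\cdot b(y^u)+r+u\psi_0$, and put $\Phi(x,u)=y^u_\tau$. No constant in this step depends on $r$.

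By Gr\"onwall's lemma, $|y^u-y^{u'}-(u-u')\psi_0|\le L|u-u'|$ on $[0,\tau]$. In particular, $\Phi(x,\cdot)$ is $L$-Lipschitz. The same bound and \eqref{diss} give
\[
 (b(y^u)-b(y^0))\cdot u\le K|u|-\kappa\psi_0|u|^2+\Lambda L|u|^2.
\]
Integrating over $[0,\tau]$, we find
\[
 (\Phi(x,u)-\Phi(x,0))\cdot u\le\tau K|u|-\tfrac12\tau\kappa\bar\psi|u|^2 .
\]
By Brouwer's theorem, for each $M$ there is $\rho_M$ such that the image of $\{|u|\le\rho_M\}$ under $\Phi(x,\cdot)$ contains the ball of radius $M$ around $\Phi(x,0)$.

Let $P(x,\cdot)$ be the law of $\Phi(x,\varepsilon\sigma N_0)$. An $L$-Lipschitz map increases volume by a factor of at most $L^n$. Therefore $P(x,\cdot)$ dominates $c_M$ times Lebesgue measure on that ball.

Put $q=e^{-\kappa\tau}$. By \eqref{diss}, $|\Phi(x,0)-\Phi(x',0)|\le q|x-x'|+K\tau$. Hence every coupling $(V,V')$ of $P(x,\cdot)$ and $P(x',\cdot)$ satisfies
\[
 \E|V-V'|\le q|x-x'|+K_1,\qquad K_1=K\tau+2L\,\E|\varepsilon\sigma N_0|.
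\]
If $|x-x'|\le M_0:=2K_1/(1-q)$, both kernels dominate a fixed multiple of Lebesgue measure on the unit ball around $\Phi(x,0)$. A maximal coupling then has $\mathbb P(V=V')\ge\alpha$, for a uniform $\alpha>0$.

Define $\mathsf d(x,x')=1_{x\ne x'}+\frac\alpha{2K_1}|x-x'|$. For $x\neq x'$, a maximal coupling satisfies
\[
 \E\,\mathsf d(V,V')\le
 \begin{cases}1-\frac\alpha2+q\frac\alpha{2K_1}|x-x'|,&|x-x'|\le M_0,\\[2pt]
 1+\frac{1+q}2\frac\alpha{2K_1}|x-x'|,&|x-x'|>M_0.\end{cases}
\]
In both cases the right-hand side is at most $\rho\,\mathsf d(x,x')$, with a uniform $\rho<1$. So $P$ contracts the $\mathsf d$-Lipschitz constant of test functions by the factor $\rho$.

\emph{Step 3: iteration.} Let $T'\ge T$. Let $Y$ and $Y'$ be driven by $B$ and start from $0$ at times $-T$ and $-T'$. Put $J=\lfloor T/\tau\rfloor$, and condition on $R$ and $(N_j)_{j<-J}$. Then the positions at time $-J\tau$ are deterministic. From there, both processes evolve by the same $J$ kernels, each of the type in Step 2. For $|f|\le1$, the bound \eqref{moment} gives
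\[
 |\E f(Y_0)-\E f(Y'_0)|\le2\rho^J\,\E\,\mathsf d(Y_{-J\tau},Y'_{-J\tau})\le Ce^{-cT}.
\]
Now let $T'\to\infty$.
\end{proof}

\subsection{The Two-Constants Theorem}

\begin{lemma}\label{lem:two}
Let $G$ be holomorphic on $\{|z|<r\}$ with values in a Banach space, and let $0<A_0\le A_1$. Suppose that $\|G\|\le Me^{A_1}$ on the disc and $\|G\|\le Me^{-A_0}$ on $[0,r)$. Then $\|G(z)\|\le Me^{-A_0/2}$ for $|z|\le cr(A_0/A_1)^2$, where $c>0$ is absolute.
\end{lemma}

\begin{proof}
Consider the disc slit along $[0,r)$. The square root maps it onto a half-disc, which shows that the harmonic measure of the circle, seen from $z$, is at most $C\sqrt{|z|/r}$. Since $\log\|G\|$ is subharmonic,
\[
 \log(\|G(z)\|/M)\le-A_0+2CA_1\sqrt{|z|/r}.\qedhere
\]
\end{proof}

We also use the version in several variables; see \cite[Chapter 4]{Kli91}. Let $\Omega\subset\C^2$ be a bounded domain and let $\Omega'\Subset\Omega$. Let $E\subset\Omega\cap\R^2$ be compact with positive Lebesgue measure, so that $E$ is not pluripolar. Then there is $\theta\in(0,1)$ such that every bounded holomorphic function $u$ on $\Omega$ satisfies
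\begin{equation}\label{two}
 \sup_{\Omega'}|u|\le\big(\sup_E|u|\big)^\theta\big(\sup_\Omega|u|\big)^{1-\theta}.
\end{equation}

\section{The Girsanov Theorem for Complex Drifts}\label{sec:gir}

The change of measure below is standard \cite{Hai05,LPS23}. What we need is a bound on it that is exponential in $T$, despite the long memory of the noise. Throughout this section, $H$ is fixed, $T\ge1$, and all constants are uniform in $b$.

\subsection{An Exponential Moment}

Extend functions on $[0,T]$ by zero to negative times. Write $\|\cdot\|_2$ for the norm of $L^2(0,T)$ and put $\Delta_hf=f-f(\cdot-h)$. Define
\[
 [f]=\|f\|_2\quad\text{if }H\le\tfrac12,\qquad[f]^2=\int_0^\infty h^{-2H}\|\Delta_hf\|_2^2\,dh\quad\text{if }H>\tfrac12 .
\]

\begin{lemma}\label{lem:exp}
There are $\varepsilon,C>0$, independent of $T$, such that $\E e^{\varepsilon[Y]^2}\le e^{CT}$.
\end{lemma}

\begin{proof}
We first show that
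\begin{equation}\label{YX}
 [Y]\le C(\sqrt T+[X]).
\end{equation}
For $H\le\frac12$ this is \eqref{moment}, so let $H>\frac12$. For $t\ge0$ put $\tilde X_t=X_t+(1-e^{-t})b(0)$. Then $[\tilde X]\le[X]+C\sqrt T$.

The path $Y(\cdot-h)$ solves the equation of Lemma \ref{lem:stab} with $w'_t=\sigma B_{(t-h)_+}-b(0)(t\wedge h)$. For $w=\sigma B$, the corresponding $x$ is $\Delta_h\tilde X$. The process $U=Y-\tilde X$ satisfies $\dot U=b(Y)-b(0)+\tilde X$. Lemma \ref{lem:stab} therefore gives
\begin{equation}\label{DU}
 \|\Delta_hU\|_2+\|\Delta_h\dot U\|_2\le C(\sqrt T+\|\Delta_h\tilde X\|_2)\qquad\forall\,h>0.
\end{equation}
Next, we have
\[
 \dot U=\Delta_1U+\int_0^1\Delta_h\dot U\,dh,\qquad\|\Delta_1\tilde X\|_2\le2\int_0^1\|\Delta_h\tilde X\|_2\,dh\le2[\tilde X].
\]
Hence $\|\dot U\|_2\le C(\sqrt T+[\tilde X])$. In the integral defining $[U]$, use $\|\Delta_hU\|_2\le h\|\dot U\|_2$ for $h\le1$, and use \eqref{DU} for $h>1$. This proves \eqref{YX}.

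The variance bounds in \S\ref{sec:not} give $\E[X]^2\le CT$ for every $H$. By Gaussian concentration \cite[Chapter 4]{Bog98}, it now suffices to bound the seminorm $B\mapsto[X]$ on the Cameron--Martin unit ball, independently of $T$.

For $H\le\frac12$, such a bound holds because $[X]\le\|Z\|_2+|Z_0|$ and the spectral density of $Z$ is bounded. For $H>\frac12$, put $s=H-\frac12$. A path $\eta$ in the unit ball has $\|\dot\eta\|_{\dot\cH^s}\le C$. The corresponding value of $X$ is $x=(e^{-\cdot}1_{\R_+})*(\sigma\dot\eta1_{\R_+})$. Therefore
\[
 [x]\le C\|x\|_{\dot\cH^s}\le C\|\dot\eta1_{\R_+}\|_{\dot\cH^s}\le C.
\]
The last step uses Hardy's inequality, by which multiplication by $1_{\R_+}$ is bounded on $\dot\cH^s$ for $0<s<\frac12$.
\end{proof}

\subsection{Holomorphic Extension of the Law}

\begin{proposition}\label{prop:gir}
Let $b\in\D$ and $r_T=cT^{-(\frac12-H)_+}$, with $c>0$ small. The map $g\mapsto p_{H,T}^{b+g}$ extends holomorphically to all $\C^n$-valued Lipschitz $g$ with $\|g\|<r_T$. The extension takes values in the complex measures and satisfies $\|p^{b+g}_{H,T}\|_\TV\le e^{CT}$.
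\end{proposition}

\begin{proof}
Let $Y$ be the solution with drift $b$, and put $v=(\varrho_H\sigma)^{-1}I^{\frac12-H}[g(Y)]$. We claim that
\begin{equation}\label{v}
 \|v\|_2^2\le C\|g\|^2\,T^{(1-2H)_+}\,(T+[Y]^2).
\end{equation}
For $H\le\frac12$ this follows from Young's inequality.

For $H>\frac12$, the function $f=g(Y)1_{\R_+}$ is H\"older continuous on $[0,T]$ of order greater than $s=H-\frac12$. Let $f^e$ be its even reflection about $T$. The operator $I^{-s}$ is causal, and its Fourier multiplier has modulus $|\omega|^s$. Hence
\[
 \|I^{-s}f\|_2\le C\|f^e\|_{\dot\cH^s}\le C[f].
\]
Moreover, $[f]\le\|g\|([Y]+[1_{\R_+}])$ and $[1_{\R_+}]^2=CT^{2-2H}\le CT$. This proves \eqref{v}.

By Lemma \ref{lem:exp}, $\E e^{\|v\|_2^2}\le e^{CT}$ whenever $\|g\|<r_T$. Define
\[
 \mathcal E(v)=\exp\Big(\int_0^Tv\cdot dW-\frac12\int_0^Tv\cdot v\,dt\Big),\qquad p^{b+g}_{H,T}(A)=\E\big[1_A(Y_T)\mathcal E(v)\big].
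\]
For real $g$, Novikov's condition holds. Under $\mathcal E(v)\,d\mathbb P$, the process $B-\sigma^{-1}\int_0^\cdot g(Y)$ is an fBm on $[0,T]$. So the formula does give the law for the drift $b+g$.

For complex $g$, we have $|\mathcal E(v)|=\mathcal E(2\operatorname{Re}v)^{1/2}e^{\|v\|_2^2/2}$. Cauchy--Schwarz then gives $\E|\mathcal E(v)|\le e^{CT}$. Finally, $\mathcal E(v)$ is pathwise entire along complex lines in $g$. Together with the $L^1(\mathbb P)$ bound, this makes $g\mapsto\mathcal E(v)\in L^1(\mathbb P)$ holomorphic.
\end{proof}

\section{The Fourier Expansion}\label{sec:fourier}

Let $b$ be as in \eqref{G}, let $T\ge1$, and let $\xi\in\R^n$. Given $0<t_1<\dots<t_N<t_{N+1}=T$ and $k_1,\dots,k_N\in\R^n$, put $k_{N+1}=\xi$ and
\[
 \phi(t)=1_{t\ge0}\sum_{l:\,t_l>t}e^{t-t_l}k_l .
\]
Then $\sum_lk_l\cdot X_{t_l}$ has variance $V_H:=Q_H(\sigma^\top\phi)$. Define
\begin{equation}\label{SN}
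 S_N=\int_{0<t_1<\dots<t_N<T}\int e^{-V_H/2}\prod_{j=1}^N\big(i\phi(t_j)\cdot\mu(dk_j)\big)\,dt .
\end{equation}

\subsection{Convergence of the Series}

Fix $0<H_0<H_1<1$ with $H_1>\frac12$. Put $\nu=0$ if $H_0\ge\frac12$, and $\nu=1$ otherwise. All constants below are uniform in $H\in[H_0,H_1]$. The next lemma is a form of local nondeterminism \cite{Ber73} whose constant does not depend on $N$.

\begin{lemma}\label{lem:lnd}
Let $d_j=1\wedge(t_{j+1}-t_j)$. Then $V_H\ge cT^{-\nu}\sum_{j=1}^N|\phi(t_j)|^2d_j^{2H_1}$.
\end{lemma}

\begin{proof}
Put $s=H_1-\frac12$. We first check that $V_H\ge cT^{-\nu}\|\phi\|^2_{\cH^{-s}}$. For $H\ge\frac12$, this holds because $|\omega|^{1-2H}\ge(1+\omega^2)^{-s}$. For $H<\frac12$, we have $|\hat\phi|^2\le T\|\phi\|_{L^2}^2$. So the frequencies $|\omega|\le1/T$ carry at most the fraction $1/\pi$ of $\int|\hat\phi|^2$, while $|\omega|^{1-2H}\ge1/T$ on the remaining ones.

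The bumps $\chi_j=\psi((\cdot-t_j)/d_j)$ have disjoint supports. Hence
\[
 \Big\|\sum_ja_j\chi_j\Big\|^2_{\cH^r}\le C\sum_j|a_j|^2d_j^{1-2r}
\]
for $r=0$ and $r=1$. By interpolation of weighted $L^2$ spaces \cite[Chapter 5]{BL76}, the same holds for $r=s$.

Take $\chi=\sum_jd_j^{2s}\phi(t_j)\chi_j$ and $\Sigma=\sum_j|\phi(t_j)|^2d_j^{1+2s}$. Then $\|\chi\|_{\cH^s}^2\le C\Sigma$. Since $\phi(t)=e^{t-t_j}\phi(t_j)$ on $[t_j,t_{j+1})$, we also have $\int\phi\cdot\chi\ge\bar\psi\Sigma$. By duality, $\|\phi\|_{\cH^{-s}}^2\ge c\Sigma$.
\end{proof}

\begin{proposition}\label{prop:series}
Put $q=1+\nu/(2-2H_1)$. There is $C\ge1$ such that, with $\ell=CT^q$ and for all $\xi$,
\begin{equation}\label{major}
 \sum_{N\ge0}e^N\int\!\!\int e^{-V_H/4}\prod_{j=1}^N|\phi(t_j)|\,e^{|k_j|^\vartheta}|\mu|(dk_j)\,dt\le e^\ell .
\end{equation}
The constant depends on $\mu$ only through an upper bound for $\int e^{|k|^\vartheta}|\mu|(dk)$, and $g$ may be complex. If $g$ is real, then $\hat p^b_{H,T}(\xi)=\sum_NS_N$.
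\end{proposition}

\begin{proof}
By Lemma \ref{lem:lnd}, $e^{-V_H/4}\prod_j|\phi(t_j)|\le\prod_jCT^{\nu/2}d_j^{-H_1}$. For $\beta\ge1$,
\[
 \int_{0<t_1<\dots<t_N<T}\prod_jd_j^{-H_1}dt\le e^{\beta T}\Big(\int_0^\infty e^{-\beta u}(1\wedge u)^{-H_1}du\Big)^N\le e^{\beta T}(C\beta^{H_1-1})^N.
\]
Taking $\beta$ to be a large multiple of $T^{q-1}$ proves \eqref{major}.

Now let $g$ be real. For $t\le u$ put $Y^t_u=X_u+e^{t-u}(Y_t-X_t)$. Then $Y^0=X$, $Y_t^t=Y_t$, and $\partial_tY^t_u=e^{t-u}g(Y_t)$. Hence
\[
 e^{i\sum_{l\ge j}k_l\cdot Y^{t_j}_{t_l}}=e^{i\sum_{l\ge j}k_l\cdot X_{t_l}}+\int_0^{t_j}\!\!\int e^{ik\cdot Y_t^t+i\sum_{l\ge j}k_l\cdot Y^t_{t_l}}\;i\sum_{l\ge j}e^{t-t_l}k_l\cdot\mu(dk)\,dt .
\]
Replace $g$ by $zg$ with $z\in\R$. Iterate this identity, starting from $e^{i\xi\cdot Y_T}$, and take expectations. Since $\mu$ has all moments, the characteristic function of $Y_T$ equals $\sum_{m\le N}z^mS_m+O(z^{N+1})$ as $z\to0$, for every $N$.

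This characteristic function is real-analytic in $z\in\R$ by Proposition \ref{prop:gir}. The series $\sum z^NS_N$ is entire by \eqref{major}. Having the same Taylor coefficients at $0$, the two agree at $z=1$.
\end{proof}

\subsection{Complex Hurst Parameters}

\begin{proposition}\label{prop:complexH}
Let $b\in\G$ and $\tilde r_T=c/\log(T+1)$, with $c>0$ small. There are holomorphic maps $F_T$ from the complex $\tilde r_T$-neighborhood of $[H_0,H_1]$ to $L^1\cap L^\infty$ such that
\[
 \|F_T(z)\|\le e^{CT^q},\qquad\|F_T(H)-\hat p_H^b\|\le Ce^{-cT}\quad\forall\,H\in[H_0,H_1].
\]
\end{proposition}

\begin{proof}
The formula for $Q_H$ defines a holomorphic function $V_z$ for $0<\operatorname{Re}z<1$. Let $G_T(z,\xi)$ be the sum of the terms \eqref{SN}, with $V_z$ in place of $V_H$, restricted to $N\le2\ell$ and $|k_j|^\vartheta\le2\ell$ for all $j$. On the discarded part, the weight $e^{N+\sum|k_j|^\vartheta}$ in \eqref{major} exceeds $e^{2\ell}$. With Proposition \ref{prop:mix}, this gives
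\begin{equation}\label{trunc}
 \sup_\xi|G_T(H,\xi)-\hat p^b_H(\xi)|\le e^{-\ell}+Ce^{-cT}\le Ce^{-cT}.
\end{equation}

Let $R_T=C\ell^{1+1/\vartheta}$ with $C$ large. If $|\xi|\ge R_T$, then on the retained part
\[
 V_H^{1/2}\ge c|\xi|-C\sum_{j\le N}|k_j|\ge\sqrt{8\ell}.
\]
By \eqref{major}, it follows that $|G_T(H,\xi)|\le e^{-\ell}$. Thus $|\hat p^b_H(\xi)|\le Ce^{-cT}$ for $|\xi|\ge R_T$. This holds for every $T$, and $R_T$ grows polynomially, so $\int_{|\xi|>R_T}|\hat p_H^b|\le Ce^{-cT}$. Together with \eqref{trunc}, this proves the second estimate for
\[
 F_T(z)=G_T(z,\cdot)1_{|\xi|\le R_T}.
\]

For $|\xi|\le R_T$, the retained terms satisfy $|\hat\phi(\omega)|\le CR_T(1+\omega^2)^{-1/2}$. Choose $\omega_T$ to be a sufficiently large fixed power of $T+1$. Then the frequencies $|\omega|\notin[\omega_T^{-1},\omega_T]$ contribute at most $C$ in modulus to $V_z$, for all $z$ in a small fixed neighborhood of $[H_0,H_1]$. On the remaining frequencies, $|z-H|<\tilde r_T$ implies
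\[
 \Big|\frac{c_z}{c_H}|\omega|^{-2(z-H)}-1\Big|\le\frac12 .
\]
Hence $\operatorname{Re}V_z\ge\frac12V_H-C$. By \eqref{major}, $G_T(\cdot,\xi)$ is holomorphic and bounded by $Ce^\ell$, uniformly in $|\xi|\le R_T$. This gives the holomorphy of $F_T$ and the first estimate.
\end{proof}

\subsection{Coefficients without Cancellation}\label{sec:coef}

Let $n=1$, $\sigma=1$, $\xi=1$, and $g(y)=e^{iky}$ with $k\ge1$. After shifting time by $-T$, the limit of $S_N$ as $T\to\infty$ is $i^Na_N(k,H)$, where
\begin{gather*}
 a_N(k,H)=\int_{t_1<\dots<t_N<0}w(t)\,e^{-V(t)/2}\,dt,\\
 w(t)=\prod_{j=1}^N\Big(e^{t_j}+k\sum_{j<l\le N}e^{t_j-t_l}\Big),\qquad V(t)=\Var\Big(Z_0+k\sum_{j=1}^NZ_{t_j}\Big).
\end{gather*}
The passage to the limit is justified by dominated convergence and the bound
\begin{equation}\label{tree}
 \int_{t_1<\dots<t_N<0}w(t)\,e^{|t_1|/2}\,dt\le(2k)^N\frac{(N+1)^{N-1}}{N!}\le(2ek)^N .
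\end{equation}
To prove \eqref{tree}, symmetrize the integral in $t_1,\dots,t_N$ and expand the product. Each point then chooses a later point as its parent, possibly the point $0$. This gives a sum over the $(N+1)^{N-1}$ labelled trees rooted at $0$. An edge of length $u$ has weight at most $ke^{-u}$, and $\max_j|t_j|$ is at most the total length of the edges.

\begin{lemma}\label{lem:aN}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $H<\frac12$ and $\beta=\frac12H(1-2H)$. Then $a_N(N^\beta,H)\ge C^{-N}N^{-\beta N/H}$.
\item Let $\gamma(H)=2/(3-2H)$. Locally uniformly in $H\in(\frac12,1)$,
\[
 \exp(-CN^{\gamma(H)})\le a_N(1,H)\le C^N\exp(-cN^{\gamma(H)}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split $[-N\delta,0]$ into $N$ consecutive intervals of length $\delta$, and let the $t_j$ be independent and uniform in these intervals. Keeping only the next point in each factor of $w$ gives $w(t)\ge e^{t_1}\ge e^{-N\delta}$.

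By independence, the average over $t$ of $\Var\sum_jZ_{t_j}$ is at most
\[
 \delta^{-2}\Var\int_{-N\delta}^0Z_u\,du+CN(1\wedge\delta)^{2H}.
\]
The identity $\int_{-L}^0Z_u\,du=(B_0-B_{-L})-(Z_0-Z_{-L})$ shows that this integral has variance at most $CL^{2H}$. Jensen's inequality now yields
\[
 a_N(k,H)\ge\delta^N\exp\Big(-C\big[1+N\delta+k^2N(1\wedge\delta)^{2H}+k^2\delta^{2H-2}N^{2H}\big]\Big).
\]
For (i), take $k=N^\beta$ and $\delta=k^{-1/H}$. The bracket is then at most $4N$. For the lower bound in (ii), take $k=1$ and $\delta=N^{\gamma-1}\ge1$. Since $2-\gamma(2-2H)=\gamma$, the bracket is then at most $4N^\gamma$.

For the upper bound in (ii), let $L=1+|t_1|$. If $|\omega|\le1/L$, then $\operatorname{Re}(1+\sum_je^{i\omega t_j})\ge N\cos1$. The spectral representation of $Z$ therefore gives $V(t)\ge cN^2L^{2H-2}$. Distinguishing the cases $L\ge N^\gamma$ and $L<N^\gamma$, we get $L+V(t)\ge cN^\gamma$. Now apply \eqref{tree}.
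\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Dependence on the Drift}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Work on a ball in $\D$ on which all constants are uniform. Let $b$ lie in the concentric ball of half the radius, and let $g$ be real with $\|g\|=1$. For integers $T\ge1$ consider
\[
 G(z)=p^{b+zg}_{H,T+1}-p^{b+zg}_{H,T},\qquad|z|<r_{T+1}.
\]
By Proposition \ref{prop:gir}, $G$ is holomorphic and $\|G\|_\TV\le e^{CT}$. By Proposition \ref{prop:mix}, $\|G\|_\TV\le Ce^{-cT}$ for real $z$. Lemma \ref{lem:two} extends the second bound, with a smaller $c$, to a fixed fraction of the disc. Cauchy's inequality and polarization then give
\[
 \big\|D_b^m(p^b_{H,T+1}-p^b_{H,T})\big\|\le C^{m+1}m!\,T^{m(\frac12-H)_+}e^{-cT}.
\]
Hence the telescoping series for $p_H^b$ converges uniformly, together with all its derivatives. The asserted bound follows from $\sum_TT^{am}e^{-cT}\le C^{m+1}(m!)^a$, valid for $a\ge0$. The derivatives take values in $L^1$, which is a closed subspace of the complex measures.
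\end{proof}

The proof also shows that
\begin{equation}\label{derconv}
 D_b^mp^b_{H,T}\to D_b^mp_H^b\qquad\text{as }T\to\infty.
\end{equation}
The same argument applies along any sequence of times with gaps in $[1,2]$, so $T$ need not be an integer.

\begin{proof}[Proof of Corollary \ref{cor:param}]
Part (i) is the chain rule. For (ii), note that $p_H^{b(\cdot+h)}=p_H^b(\cdot+h)$. So all derivatives $\partial_\lambda^\alpha\partial_y^\beta p_H^{b_\lambda}$ lie in $L^1$ and are continuous in $\lambda$. In the analytic case, their norms are locally bounded by $C^{|\alpha|+|\beta|+1}(|\alpha|+|\beta|)!$. Conclude with the inequality $\|f\|_\infty\le\|\partial_1\cdots\partial_nf\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formula}]
For $z\in[0,1]$, the drift $b_z(y)=-y+z(b(y)+y)$ lies in $\D$. By Theorem \ref{thm:drift}, $z\mapsto p_H^{b_z}$ extends holomorphically to a neighborhood of $[0,1]$. Let $P_m$ be its Taylor coefficients at $0$. Their formula follows from \eqref{derconv} and the expansion of $\mathcal E(zv)$ into iterated It\^o integrals.

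Mittag-Leffler's summation method recovers a holomorphic function from its Taylor series on every domain that is star-shaped about $0$ \cite[Theorem 32]{Har49}. Its proof by Cauchy's formula applies unchanged to Banach-valued functions. Evaluate at $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
For bounded Lipschitz $g$, let $F(g)=\hat p_H^{\,b}(1)$ with $b(y)=-y+g(y)$. Extend $D^mF$ to complex directions by multilinearity, and put $e_k(y)=e^{iky}$. By Proposition \ref{prop:series} and \eqref{derconv},
\[
 D^NF(0)[e_k^{\otimes N}]=N!\,i^Na_N(k,H).
\]
For constant $\lambda\in\R$, translating the solution gives $F(\lambda+g)=e^{i\lambda}F(g(\cdot+\lambda))$. Differentiate $N$ times in the direction $e_k$, and then $j$ times in $\lambda$. This gives
\begin{equation}\label{mixed}
 \big|D^{j+N}F(0)[1^{\otimes j},e_k^{\otimes N}]\big|=(1+Nk)^j\,N!\,a_N(k,H).
\end{equation}

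Fix $s<1+\beta$, where $\beta=\frac12H(1-2H)$, and fix $M\in\mathbb N$. The set
\[
 E_{s,M}=\big\{g\in C_b^\infty(\R):\ |D^mF(0)[g^{\otimes m}]|\le M^m(m!)^s\ \ \forall\,m\ge1\big\}
\]
is closed. Suppose that it contains a set of the form $g_0+\{\|g\|_{C_b^r}\le\delta\}$. Apply the polarization formula to the points $g_0+\frac\delta m\sum_i\pm g_i$, and split complex directions into real and imaginary parts. We obtain
\[
 |D^mF(0)[g_1,\dots,g_m]|\le C^m(m!)^s\prod_i\|g_i\|_{C_b^r}.
\]
Compare this with \eqref{mixed} for $k=N^\beta$ and $j=AN$, where $A\in\mathbb N$. Use Lemma \ref{lem:aN}(i), take logarithms, divide by $N\log N$, and let $N\to\infty$. The result is
\[
 A(1+\beta)+1-\beta/H\le(A+1)s+\beta r .
\]
This is false for large $A$, so $E_{s,M}$ is nowhere dense. Baire's theorem, applied over all $M$ and all rational $s<1+\beta$, completes the proof.
\end{proof}

\subsection{Dependence on the Hurst Parameter}

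\begin{proof}[Proof of Theorem \ref{thm:hurst}]
Choose $H_1$ slightly larger than the right endpoint of the interval under consideration. For $H$ in that interval, apply Lemma \ref{lem:two} to $z\mapsto F_{T+1}(H+z)-F_T(H+z)$, with $A_0=cT$ and $A_1=CT^q$. The lemma needs smallness only to the right of $H$, so the endpoint $H=H_0$ is allowed. Proposition \ref{prop:complexH} and Cauchy's inequality give
\[
 \|\partial_H^m(F_{T+1}-F_T)(H)\|\le C^{m+1}m!\,\big(T^{2q-2}\log(T+2)\big)^me^{-cT}.
\]
This is summable over integers $T$ for every $m$. Since $H_0$ and $H_1$ are arbitrary, smoothness on $(0,1)$ follows.

If $H_0=\frac12$, then $q=1$. For $m\ge1$ we have $\log(T+2)\le(1+T/m)\log(m+2)$, and $\sum_T(1+T/m)^me^{-cT}\le C^m$. This proves \eqref{denjoy} for $\hat p_H^b$ in the norm of $L^1\cap L^\infty$. Fourier inversion gives the bound for $p_H^b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ident}]
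Suppose that there is an accumulation point. Fix $y$. By Rolle's theorem, all derivatives of $H\mapsto p_H^{b_1}(y)-p_H^{b_2}(y)$ vanish at that point. By \eqref{denjoy} and Denjoy's theorem, this function vanishes on $[\frac12,1)$. At $H=\frac12$, however, $b_i=\frac12\nabla\log p_{1/2}^{b_i}$. Hence $b_1=b_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The idea is that $a_N(1,H)$ decays too abruptly in $H$ to be extrapolated from nearby values. It suffices to treat one interval $J=[H_0,H_1]\subset(\frac12,1)$ with rational endpoints. Suppose that \eqref{sharp} fails on a set of $\alpha$ of positive measure. By Egorov's theorem, there are a compact set $E\subset\R^2$ of positive measure and a sequence $\varepsilon_m\to0$ such that
\begin{equation}\label{contra}
 \sup_{J\times E}|\partial_H^mf|\le m!\,(\varepsilon_m\log m)^m\qquad\forall\,m\ge2.
\end{equation}

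\emph{Step 1: complex amplitudes.} By Proposition \ref{prop:series}, $\hat p_{H,T}^{\,b_\alpha}(1)$ extends to an entire function of $\alpha\in\C^2$. It is bounded by $e^{CT}$ on bounded sets, uniformly in $H\in J$. Apply Proposition \ref{prop:mix} and Lemma \ref{lem:two} to the differences between consecutive integer times. We find that these functions converge uniformly on a set
\[
 \Omega=\{|\operatorname{Re}\alpha|<M,\ |\operatorname{Im}\alpha|<c\}\supset E.
\]
So $f(H,\cdot)$ extends holomorphically to $\Omega$, with a bound that is uniform in $H\in J$. On the complex line $\alpha=(u,iu)$ the perturbation equals $ue^{iy}$. Therefore, for small $u$,
\begin{equation}\label{line}
 f(H,(u,iu))=\sum_{N\ge0}(iu)^Na_N(1,H).
\end{equation}

\emph{Step 2: extrapolation in $H$.} Fix $A>1$ and put $\eta=A/\log m$, with $m$ large. For a function $\varphi$ on $J$, let $\Pi\varphi$ be the value at $H_0$ of its Lagrange interpolation polynomial at $m$ equidistant nodes spanning $[H_0+\eta,H_0+2\eta]$. The explicit Lagrange weights and the usual error formula give
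\[
 |\Pi\varphi|\le(4e)^m\sup_{[H_0+\eta,H_0+2\eta]}|\varphi|,\qquad|\varphi(H_0)-\Pi\varphi|\le\frac{(2\eta)^m}{m!}\sup_J|\varphi^{(m)}| .
\]
The function $\alpha\mapsto f(H_0,\alpha)-\Pi f(\cdot,\alpha)$ is thus holomorphic and bounded by $C^m$ on $\Omega$. By \eqref{contra}, it is bounded by $(2A\varepsilon_m)^m$ on $E$. By \eqref{two}, it is bounded by $C^m(2A\varepsilon_m)^{\theta m}$ on a fixed neighborhood of $0$. Cauchy's inequality applied to \eqref{line} now yields
\begin{equation}\label{extrap}
 a_N(1,H_0)\le(4e)^m\sup_{[H_0+\eta,H_0+2\eta]}a_N(1,\cdot)+C^{m+N}(2A\varepsilon_m)^{\theta m}.
\end{equation}
Here $C$ and $\theta$ do not depend on $A$, $m$, or $N$.

\emph{Step 3: the contradiction.} Take $m=\lceil N^{\gamma(H_0)}\rceil$, so that $N\le m\le N^2$. Since $\gamma'\ge1$ on $J$, every $H\in[H_0+\eta,H_1]$ satisfies
\[
 N^{\gamma(H)}\ge N^{\gamma(H_0)}N^\eta\ge\tfrac12e^{A/2}m.
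\]
Insert Lemma \ref{lem:aN}(ii) into \eqref{extrap}, take $m$-th roots, and let $N\to\infty$. We obtain
\[
 e^{-C}\le C\exp(-ce^{A/2}),
\]
with constants independent of $A$. This is false for large $A$, which proves \eqref{sharp}.

Finally, let $\alpha$ be such that \eqref{sharp} holds for all $J$. Suppose that the Taylor series of $f(\cdot,\alpha)$ at some $H_*\in[\frac12,1)$ has positive radius of convergence. The difference between $f(\cdot,\alpha)$ and the sum of the series has all derivatives zero at $H_*$. It also obeys bounds of the form \eqref{denjoy} on some interval $[H_*,H_*+\delta]$. By Denjoy's theorem, it vanishes there. Then $f(\cdot,\alpha)$ is analytic on that interval, contradicting \eqref{sharp}.
\end{proof}

\end{document}
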